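# Affine Jacobi–Trudi identities for all shapes and all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer, Gangl, Gutiérrez and Kumari proved character expansions and affine Jacobi–Trudi identities for the $\mathrm{BC}_n$ Hall–Littlewood polynomial $P_\lambda(X;t,s_1,s_2)$ when $\lambda=(k^n)$ and $(s_1,s_2)$ is one of six points. We remove both restrictions. For rectangles we obtain a single $k\times k$ determinant with $2k+2$ free parameters. It contains the six known identities and three new ones of the same form. Expanding it in $k$ of its parameters gives explicit formulas for every partition $\lambda$ and all $s_1,s_2$.

## 1. Introduction

Let $n,k\ge1$ and $X=(x_1,\dots,x_n)$. Put $\dot e_r=e_r(x_1^{\pm1},\dots,x_n^{\pm1})$, so that $\dot e_{n+m}=\dot e_{n-m}$ and
$$E(z):=\prod_{i=1}^n(z+z^{-1}+x_i+x_i^{-1})=\sum_{m\in\mathbb Z}\dot e_{n+m}z^m .$$
We write $(a)_m=\prod_{i=0}^{m-1}(1-at^i)$, and ${m\brack r}$ for the Gaussian binomial in base $t$. The symbol $[S]$ is $1$ if the statement $S$ is true and $0$ otherwise. Determinants are indexed by $1\le i,j\le k$ unless stated otherwise. A Laurent polynomial is *invariant* if it is unchanged by permuting and inverting its variables.

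For $\kappa\in\mathbb Z^n$ let
$$R_\kappa=\sum_{w\in\mathbb Z_2\wr S_n}w\Bigg(\prod_{i}x_i^{-\kappa_i}\frac{(1-s_1x_i)(1-s_2x_i)}{1-x_i^2}\prod_{i<j}\frac{(tx_i-x_j)(1-tx_ix_j)}{(x_i-x_j)(1-x_ix_j)}\Bigg).$$
Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be a partition with $m_i$ parts equal to $i$, zeros included. The $\mathrm{BC}_n$ Hall–Littlewood polynomial is
$$P_\lambda=P_\lambda(X;t,s_1,s_2)=\frac{R_\lambda}{v_\lambda\,(s_1s_2)_{m_0}},\qquad v_\lambda=\prod_{i\ge0}\frac{(t)_{m_i}}{(1-t)^{m_i}}.$$

### Previous results

Warnaar [W] proved an affine Jacobi–Trudi identity for rectangles in type A. He conjectured six analogues for $P_{(k^n)}$, at the points
$$(s_1,s_2)=(0,0),\ (-1,0),\ (-t^{1/2},0),\ (-1,1),\ (-1,-t^{1/2}),\ (-t^{1/2},t^{1/2}).$$
Fischer, Gangl, Gutiérrez and Kumari [FGKK, Theorems 1.1, 1.3, 1.5 and their corollaries] proved these conjectures and the corresponding character expansions. To my knowledge these are the strongest results of this kind for general $k$.

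For one-column shapes, expansions with general parameters are due to Hoshino and Shiraishi [HS]. Gerber, Ion, Lecouvey and Lenart [GILL] study the opposite transition, which expands characters in Hall–Littlewood polynomials. Yao [Y] applies determinants for the case $\lambda=(k^n)$, $s_1=s_2=0$ to coloured partitions.

### What is new

* **All parameters.** Theorem 1 treats $\lambda=(k^n)$ with $2k+2$ free parameters. In particular $s_1,s_2$ are arbitrary.
* **All shapes.** Theorem 2 gives an affine Jacobi–Trudi identity and a character expansion for every $\lambda$ and all $s_1,s_2$. It involves an extra finite sum with explicit weights. Section 6 shows that a single determinant of Warnaar's form cannot suffice in general.
* **Nine special points.** Theorem 3 extends each of the twelve formulas of [FGKK] to all shapes. It also gives three further identities of Warnaar's form, corresponding to the affine types $\mathrm B_k^{(1)}$ (twice) and $\mathrm D_k^{(1)}$.

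Theorem 4 extends the all-shape formulas to the four-parameter Koornwinder polynomials at $q=0$, with less explicit weights.

### Sources of ideas

The $n\times n$ determinant in the proof of Proposition 5 is obtained as in [FGKK, Lemma 4.1]. Passing to $k$ dual variables is suggested by Mimachi's duality [Mi], as used in [RW, GILL]. Deriving a branching rule from a Pieri rule through this duality follows van Diejen and Emsiz [vDE]. For $s_1=s_2=0$, the recursion (5) below is the one studied by Nteka [N].

Section 4 is an algebraic counterpart of combining Andréief's identity with the determinant forms [RS] of the Macdonald identities; compare [Ki]. The constant (14) is Gustafson's integral [G], which we rederive. The proofs of Theorems 1–3 use only the classical dual Jacobi–Trudi identities and standard facts from [M1, M2].

## 2. Results

### Rectangles

Let $a=(a_1,\dots,a_{2k+2})$ be a list of parameters. Shorter lists are always padded with zeros. Put $c_r=e_r(a)$ and $\tau=a_1\cdots a_{2k+2}$, and define
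$$Q(a)=\frac1{(\tau)_n}\sum_{\varepsilon\in\{\pm1\}^n}\Bigg(\prod_{i=1}^n x_i^{-k}\frac{\prod_r(1-a_rx_i)}{1-x_i^2}\prod_{i<j}\frac{1-tx_ix_j}{1-x_ix_j}\Bigg)\Bigg|_{x_i\to x_i^{\varepsilon_i}}.$$
By [M1, III (1.4)] we have $Q(s_1,s_2)=P_{(k^n)}$.

For $1\le j\le k$, let $u_j$ be the odd function on $\mathbb Z$ with $u_j(m)=\delta_{jm}$ for $1\le m\le k$ and
$$\sum_{r=0}^{2k+2}\big(c_r-t^{m-k-1}c_{2k+2-r}\big)\,u_j(m-r)=0\qquad(m\ge k+1).\tag{1}$$
This determines $u_j(k+1),u_j(k+2),\dots$ in turn. If $\tau=0$, all values are polynomials in $t$ and $a$.

Define $\Omega_a$ and $f_m$ by
$$\Omega_a(z)=\prod_r\frac1{(-a_rz)_\infty(-a_r/z)_\infty},\qquad E(z)\,\Omega_a(z)=\sum_{m\in\mathbb Z} f_mz^m.$$
For $\alpha\in\mathbb Z^k$, the *affine Jacobi–Trudi determinant* is
$$J_\alpha(a)=\frac{\prod_{r<r'}(a_ra_{r'})_\infty}{(\tau)_\infty}\sum_{y\in\mathbb Z^k}\det\Big(t^{(k+1)y_i^2-jy_i}\big(f_{j-i-\alpha_i-(2k+2)y_i}-f_{j+i+\alpha_i-(2k+2)y_i}\big)\Big).\tag{2}$$
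Infinite products are expanded as formal power series in $a$ over $\mathbb Q(t)$. Each coefficient of $\Omega_a$ is then a Laurent polynomial in $z$, so each coefficient of (2) is a finite sum.

**Theorem 1.** *For every $\alpha\in\mathbb Z^k$, the series (2) has the finite form*
$$J_\alpha(a)=\det\Big(\sum_{m\in\mathbb Z}u_j(m)\,\dot e_{n+m-i-\alpha_i}\Big).\tag{3}$$
*Moreover,*
$$Q(a)=J_0(a)=\sum_{\nu\subseteq(k^n)}\det\big(u_j(n+i-\nu_i')\big)\,\mathrm{sp}_\nu(X).\tag{4}$$

### Arbitrary shapes

For partitions $\mu,\nu$ with $k$ parts (zeros allowed, and $\mu_{k+1}=0$), put
$${\mu\brack\nu}=\prod_{i=1}^k{\mu_i-\mu_{i+1}\brack\mu_i-\nu_i},\qquad g_l=\sum_{i=0}^l{l\brack i}t^{\binom i2+\binom{l-i}2}s_1^is_2^{l-i}.$$
The first symbol vanishes unless $\mu_1\ge\nu_1\ge\dots\ge\mu_k\ge\nu_k$. Define Laurent polynomials $W_\mu$ over $\mathbb Z[t,s_1,s_2]$ by
$$\begin{aligned}W_\mu(z_1,\dots,z_k)=\sum_{\nu,\omega}\sum_{j=0}^{\omega_k}&{\mu\brack\nu}{\nu\brack\omega}z_k^{|\mu|-2|\nu|+|\omega|}\,(-s_1s_2)^jt^{j\omega_{k-1}-\binom{j+1}2}{\omega_k\brack j}g_{\omega_k-j}\\&\times W_{(\omega_1,\dots,\omega_{k-2},\,\omega_{k-1}-j)}(z_1,\dots,z_{k-1}).\end{aligned}\tag{5}$$
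For $k=1$, only $j=0$ is taken and the last factor is $1$. Thus $W_\mu$ is a finite sum over interlacing patterns.

For $\lambda\subseteq(k^n)$, define $\hat\lambda$, $w_\lambda(\alpha)$ and $N_\lambda$ by
$$\hat\lambda=(n-\lambda_k',\dots,n-\lambda_1'),\qquad W_{\hat\lambda}=\sum_{\alpha\in\mathbb Z^k}w_\lambda(\alpha)z^\alpha,\qquad N_\lambda=(s_1s_2)_{m_0}\prod_{i=0}^{k-1}(t)_{m_i}.$$
For $\lambda=(k^n)$ we have $W_{\hat\lambda}=N_\lambda=1$.

**Theorem 2.** *Let $\lambda\subseteq(k^n)$ and $s=(s_1,s_2)$ be arbitrary, and take the $u_j$ at $a=s$. Then*
$$N_\lambda P_\lambda=\sum_\alpha w_\lambda(\alpha)\,J_\alpha(s)=\sum_{\nu\subseteq(k^n)}\Big(\sum_\alpha w_\lambda(\alpha)\det\big(u_j(n+i-\nu_i'+\alpha_i)\big)\Big)\mathrm{sp}_\nu(X).\tag{6}$$
*In terms of the Kostka–Foulkes coefficients, defined by $\mathrm{sp}_\nu=\sum_\lambda\mathsf K_{\nu\lambda}P_\lambda$, one also has*
$$N_\lambda P_\lambda=\sum_{\nu\subseteq(k^n)}\mathsf K_{\nu\lambda}\,J_{(n-\nu_1',\dots,n-\nu_k')}(s).\tag{7}$$

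At $t=s_1=s_2=0$, equation (7) is the classical symplectic dual Jacobi–Trudi identity for arbitrary $\lambda$.

### Nine special points

For $d=(d_0,d_1)\in\{0,1,2\}^2$, let $a^d$ consist of the first $d_0$ entries of $(-1,1)$ and the first $d_1$ entries of $(-t^{1/2},t^{1/2})$. Put
$$K=2k+2-d_0-d_1,\qquad\rho_j=j-\tfrac{d_0}2,\qquad\sigma_i=\begin{cases}1,&d_i=0,\\-1,&d_i>0.\end{cases}$$
We assume $K\ge1$, which excludes only $k=1$, $d=(2,2)$. Then $\tau=0$.

For $\gamma\in(\mathbb Z+d_0/2)^k$ let
$$\chi[\gamma]=2^{-[d_0=2]}\det\big(\dot e_{n-\gamma_i+\rho_j}-\sigma_0\dot e_{n-\gamma_i-\rho_j}\big).$$
This is alternating in $\gamma$ and is multiplied by $-\sigma_0$ when one $\gamma_i$ is negated. It vanishes if some $|\gamma_i|>n+\rho_k$.

If $\gamma_i=n+\rho_i-\nu_i'$ with $\nu\subseteq(k^n)$, the classical dual Jacobi–Trudi identities say that $\chi[\gamma]$ is $\mathrm{sp}_\nu$, $\mathrm{so}_\nu$ or $\mathrm o^{\rm even}_\nu$, for $d_0=0,1,2$ respectively. We use the conventions of [FGKK]. So $\chi[\gamma]$ is always zero or a signed character.

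**Theorem 3.** *If $d_0+d_1\le2$ and $(s_1,s_2)=a^d$, then for every $\lambda\subseteq(k^n)$,*
$$\begin{aligned}N_\lambda P_\lambda=2^{-[d_0=2]-[d_1=2]}\sum_\alpha w_\lambda(\alpha)\sum_{y\in\mathbb Z^k}\det\Big(&(\sigma_0\sigma_1)^{y_i}t^{\frac12Ky_i^2-\rho_jy_i}\\&\times\big(\dot e_{n-\alpha_i-i+j-Ky_i}-\sigma_0\dot e_{n+\alpha_i+i+j-d_0-Ky_i}\big)\Big)\end{aligned}\tag{8}$$
*and*
$$N_\lambda P_\lambda=2^{-[d_1=2]}\sum_\alpha w_\lambda(\alpha)\sum_{y\in\mathbb Z^k}(\sigma_0\sigma_1)^{y_1+\dots+y_k}\,t^{\sum_j(\frac12Ky_j^2+\rho_jy_j)}\,\chi[Ky+\rho+\alpha].\tag{9}$$
*For each of the nine values of $d$, the right sides of (8) and (9), with $w_\lambda(\alpha)$ replaced by $[\alpha=0]$, equal $Q(a^d)$.*

The results of [FGKK] are the cases $\lambda=(k^n)$, $d_0+d_1\le2$. Only $d=(0,2)$ is written differently there, in two ways.

* In (9), the symmetry $y_k\mapsto-1-y_k$ replaces the factor $\frac12$ by the condition $y_k\ge0$.
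* In (8), the sum without the signs $(-1)^{y_i}$ vanishes. Indeed, after summing over $y_i$ inside row $i$, column $k$ cancels under $y_i\mapsto1-y_i$. So (8) equals the unsigned sum over $y_1+\dots+y_k$ even, without the factor $\frac12$.

The cases $d=(2,1),(1,2),(2,2)$ are new even for rectangles. For example, for $k\ge2$ and $K=2k-2$,
$$Q(-1,1,-t^{1/2},t^{1/2})=\frac14\sum_{y\in\mathbb Z^k}\det\Big(t^{\frac12Ky_i^2-(j-1)y_i}\big(\dot e_{n-i+j-Ky_i}+\dot e_{n+i+j-2-Ky_i}\big)\Big).$$

## 3. A linear functional

Let $\eta_m(z)=z^m-z^{-m}$, and let $\mathcal A$ be the span of the $\eta_m$. Since $\eta_j/\eta_1$ is monic of degree $j-1$ in $z+z^{-1}$,
$$A_N(z_1,\dots,z_N):=\det_{1\le i,j\le N}\big(\eta_j(z_i)\big)=\prod_i\eta_1(z_i)\prod_{i<j}(z_j+z_j^{-1}-z_i-z_i^{-1}).$$
Define linear functionals $\ell_j$ on $\mathcal A$ by $\ell_j(\eta_m)=u_j(m)$. For an invariant Laurent polynomial $F(z_1,\dots,z_k)$, put
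$$\mathcal L_a[F]=(\ell_1\otimes\dots\otimes\ell_k)(A_kF),$$
where $\ell_j$ acts on $z_j$. Then $\mathcal L_a[1]=1$. Write $\mathbf E=E(z_1)\cdots E(z_k)$.

To interpret (1), put $C(z)=z^{-k-1}\prod_r(1+a_rz)$. Let $\phi_0=1$ and $\phi_j=z^{-j}+t^jz^j$ for $j\ge1$, and set
$$\psi_j(z)=(C\phi_j)(1/z)-(C\phi_j)(z)=2^{-[j=0]}\sum_{r=0}^{2k+2}\big(c_r-t^jc_{2k+2-r}\big)\eta_{k+1+j-r}(z).$$
Thus (1) says that every $\ell_i$ annihilates every $\psi_j$. Also,
$$\psi_j=(1-\tau t^j)\,\eta_{k+1+j}+\text{lower terms}.$$
Hence $\eta_1,\dots,\eta_k,\psi_0,\psi_1,\dots$ is a basis of $\mathcal A$.

**Proposition 5.** $Q(a)=\mathcal L_a[\mathbf E]$.

*Proof.* Put $\xi_i=-x_i$. Since $\phi_j$ is monic of degree $j$ in $z^{-1}+tz$,
$$\det_{1\le i,j\le n}\big(\phi_{j-1}(\xi_i)\big)=\prod_{i<j}(\xi_j^{-1}-\xi_i^{-1})(1-t\xi_i\xi_j).$$
At $t=1$ this is $A_n(\xi)/\prod_i\eta_1(\xi_i)$. The expression in large parentheses in the definition of $Q(a)$ is therefore
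$$(-1)^{kn}\det_{1\le i,j\le n}\big(-(C\phi_{j-1})(\xi_i)\big)\big/A_n(\xi).$$
Inverting one $\xi_i$ negates $A_n(\xi)$. Summing over $\varepsilon$ row by row gives
$$(\tau)_n\,Q(a)=(-1)^{kn}\det_{1\le i,j\le n}\big(\psi_{j-1}(\xi_i)\big)\big/A_n(\xi).$$

Now form the determinant of size $k+n$ whose columns are $\eta_1,\dots,\eta_k,\psi_0,\dots,\psi_{n-1}$, evaluated at $z_1,\dots,z_k,\xi_1,\dots,\xi_n$. By triangularity it equals
$$(\tau)_n\,A_{k+n}(z,\xi)=(-1)^{kn}(\tau)_n\,A_n(\xi)\,A_k(z)\,\mathbf E .$$
Apply $\ell_1\otimes\dots\otimes\ell_k$. The first $k$ rows become $(I_k\mid0)$, so
$$\det_{1\le i,j\le n}\big(\psi_{j-1}(\xi_i)\big)=(-1)^{kn}(\tau)_n\,A_n(\xi)\,\mathcal L_a[\mathbf E].$$
Comparing the two formulas proves the claim. ∎

**Lemma 6.** *If linear functionals $\ell_1',\dots,\ell_k'$ on $\mathcal A$ annihilate all $\psi_j$, then for every invariant $F$,*
$$(\ell_1'\otimes\dots\otimes\ell_k')(A_kF)=\det\big(\ell_j'(\eta_i)\big)\,\mathcal L_a[F].$$

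*Proof.* We have $\ell_j'=\sum_{i=1}^k\ell_j'(\eta_i)\ell_i$, because the two sides agree on the basis above. The claim follows because $A_kF$ is alternating. ∎

We record two elementary identities. First,
$$A_k\mathbf E=\sum_{\nu\subseteq(k^n)}\mathrm{sp}_\nu(X)\det\big(\eta_{n+i-\nu_i'}(z_j)\big).\tag{10}$$
Both sides change sign when two $z_j$ are exchanged or one is inverted. For $0<\gamma_1<\dots<\gamma_k$, the coefficient of $z^\gamma$ on the left is $\det(\dot e_{n-\gamma_i+j}-\dot e_{n-\gamma_i-j})$. So (10) is the symplectic dual Jacobi–Trudi identity.

Second, if $W=\sum_\alpha w(\alpha)z^\alpha$ is invariant and $\sigma=\pm1$, then
$$W\det\big(z_j^{\gamma_i}-\sigma z_j^{-\gamma_i}\big)=\sum_\alpha w(\alpha)\det\big(z_j^{\gamma_i+\alpha_i}-\sigma z_j^{-\gamma_i-\alpha_i}\big).\tag{11}$$
Indeed, the determinant on the left is a signed sum of the images of $z^\gamma$ under $\mathbb Z_2\wr S_k$, and $W$ can be moved inside this sum.

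## 4. Theta series

Write $\mathrm{CT}$ for the constant term. Let $\iota$ be the involution $z^m\mapsto t^{-m}z^{-m}$, for $m\in\frac12\mathbb Z$. Put
$$\pi_0=1,\qquad\pi_1=z^{-1/2}-z^{1/2},\qquad\pi_2=z^{-1}-z.$$
Each of these divides every element of $\mathcal A$.

**Lemma 7.** *Let $C=\pi H$ with $\pi\in\{\pi_0,\pi_1,\pi_2\}$ and $H$ a Laurent polynomial in $z^{1/2}$. Write $\pi(1/z)=\sigma\pi(z)$. Let $U$ be a formal two-sided series with $U(1/z)=-\sigma U(z)$ and $\iota(HU)=-HU$. Then the functional $h\mapsto\mathrm{CT}[U\cdot(h/\pi)]$ annihilates all $\psi_j$.*

*Proof.* We have $\psi_j/\pi=\sigma(H\phi_j)(1/z)-(H\phi_j)(z)$. So the value of the functional on $\psi_j$ is $-2\,\mathrm{CT}[UH\phi_j]$. The map $\iota$ preserves constant terms, fixes $\phi_j$ and negates $UH$. Hence this value is zero. ∎

### The functional at the nine points

For $a=a^d$ define
$$\Theta_j(z)=\sum_{y\in\mathbb Z}(\sigma_0\sigma_1)^yt^{\frac12Ky^2+\rho_jy}\big(z^{Ky+\rho_j}-\sigma_0z^{-Ky-\rho_j}\big).$$
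Clearly $\Theta_j(1/z)=-\sigma_0\Theta_j(z)$. Also $\iota(z^{-K/2}\Theta_j)=-\sigma_1z^{-K/2}\Theta_j$. To see this, note that in $z^{-K/2}\Theta_j$ the map $\iota$ sends the first term with index $y$ to $-\sigma_1$ times the second term with index $y-1$.

We have $C=\pi_{d_0}H$, where $z^{K/2}H$ is $1$, $z^{-1/2}-t^{1/2}z^{1/2}$ or $z^{-1}-tz$, for $d_1=0,1,2$. In each case $\iota$ multiplies $z^{K/2}H$ by $\sigma_1$. So Lemma 7 applies with $U=\Theta_j$.

The quotient $\eta_i/\pi_{d_0}$ has degree exactly $\rho_i$ and is multiplied by $-\sigma_0$ under $z\mapsto1/z$. By triangularity, $A_k/\prod_j\pi_{d_0}(z_j)$ is a nonzero constant times
$$B=\det\big(z_j^{-\rho_i}-\sigma_0z_j^{\rho_i}\big).$$
By Lemma 6, the functional $D[F]=\mathrm{CT}\big[FB\prod_j\Theta_j(z_j)\big]$ satisfies $D[F]=D[1]\,\mathcal L_{a^d}[F]$.

Let $G=\sum_mG_mz^m$ be a Laurent polynomial with $G_m=G_{-m}$. Expanding and replacing $y$ by $-y$ gives
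$$\mathrm{CT}\big[G\,\Theta_j\,(z^{-\gamma}-\sigma_0z^\gamma)\big]=2\sum_{y\in\mathbb Z}(\sigma_0\sigma_1)^yt^{\frac12Ky^2-\rho_jy}\big(G_{\rho_j-\gamma-Ky}-\sigma_0G_{\rho_j+\gamma-Ky}\big).\tag{12}$$

Take $G=1$ and $\gamma=\rho_i$. Since $0\le\rho_1<\dots<\rho_k\le K/2$, the sum over $y$ is $0$ for $i\ne j$. For $i=j$ it is $1$, with two exceptions. It is $2$ when $\rho_j=0$, that is, $d_0=2$ and $j=1$. It is also $2$ when $\rho_j=K/2$, that is, $d_1=2$ and $j=k$. Hence
$$\mathcal L_{a^d}[F]=2^{-k-[d_0=2]-[d_1=2]}\,\mathrm{CT}\Big[FB\prod_j\Theta_j(z_j)\Big].\tag{13}$$

**Proposition 8.** *For any invariant $W=\sum_\alpha w(\alpha)z^\alpha$, the right sides of (8) and (9), with weights $w(\alpha)$, both equal $\mathcal L_{a^d}[W\mathbf E]$.*

*Proof.* Put $F=W\mathbf E$ in (13). Expand $WB$ by (11), and take constant terms column by column using (12) with $G=E$. This gives the right side of (8).

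For (9), note that $FB$ is multiplied by $-\sigma_0$ when $z_j$ is inverted. So the two halves of each $\Theta_j$ contribute equally to (13). Keep only the first halves, which gives a factor $2^k$, and use $\mathrm{CT}[z^\gamma B\mathbf E]=2^{[d_0=2]}\chi[\gamma]$. ∎

With $W=1$ and Proposition 5, this proves the last assertion of Theorem 3.

### General parameters

Write $\boldsymbol\Omega_a=\prod_{j=1}^k\Omega_a(z_j)$, and extend all functionals coefficientwise to power series in the parameters.

**Proposition 9.** *For every invariant $F$ we have $\mathcal L_0[F\boldsymbol\Omega_a]=Z(a)\,\mathcal L_a[F]$, where*
$$Z(a)=\frac{(\tau)_\infty}{\prod_{r<r'}(a_ra_{r'})_\infty}.\tag{14}$$

*Proof.* Take the series $\Theta_j$ for $d=(0,0)$. The series
$$\Omega_a(z)\prod_r(1+a_rz)=\prod_r\frac1{(-a_rtz)_\infty(-a_r/z)_\infty}$$
is fixed by $\iota$. So Lemma 7 applies to the list $a$, with $\pi=1$ and $U=\Theta_j\Omega_a$. Lemma 6 and (13) now give $\mathcal L_0[F\boldsymbol\Omega_a]=Z^*(a)\,\mathcal L_a[F]$, where $Z^*(a)=\mathcal L_0[\boldsymbol\Omega_a]$.

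Replacing $a_1$ by $ta_1$ multiplies $\boldsymbol\Omega_a$ by $\prod_j(1+a_1z_j)(1+a_1/z_j)$. This product is $a_1^k\mathbf E$ for $n=1$, $x_1=a_1$. At that point one of the two terms of $Q(a)$ vanishes, so Proposition 5 gives
$$\frac{Z^*(ta_1,a_2,\dots)}{Z^*(a)}=\frac{\prod_{r\ge2}(1-a_1a_r)}{1-\tau}.$$
The function $Z$ satisfies the same equation, and both functions are symmetric in $a$. Thus $Z^*/Z$ is a power series over $\mathbb Q(t)$ that is invariant under each substitution $a_r\mapsto ta_r$. It therefore equals its constant term, which is $1$. ∎

**Proof of Theorem 1.** The quotient $F_\alpha=\det(\eta_{i+\alpha_i}(z_j))/A_k$ is an invariant Laurent polynomial. Apply (13) and (12) with $d=(0,0)$ and $G=E\Omega_a$. They show that the sum over $y$ in (2) is $\mathcal L_0[F_\alpha\mathbf E\boldsymbol\Omega_a]$. By Proposition 9,
$$J_\alpha(a)=\mathcal L_a[F_\alpha\mathbf E]=\det\big(\ell_j(\eta_{i+\alpha_i}E)\big).\tag{15}$$
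Since $\eta_rE=\sum_m\dot e_{n+m-r}\,\eta_m$, this is (3). Proposition 5 gives $J_0(a)=Q(a)$. Applying $\ell_1\otimes\dots\otimes\ell_k$ to (10) gives the character expansion in (4). ∎

## 5. Arbitrary shapes

We prove that
$$\mathcal L_s[W_{\hat\lambda}\mathbf E]=N_\lambda P_\lambda.\tag{16}$$

### Straightening

Split the definition of $R_\kappa$ as $R_\kappa=\mathcal S[T_\kappa]$, where
$$T_\kappa=\sum_{w\in S_n}w\Big(x^{-\kappa}\prod_{i<j}\frac{tx_i-x_j}{x_i-x_j}\Big),$$
$$\mathcal S[h]=\sum_{\varepsilon\in\{\pm1\}^n}\Big(h\prod_i\frac{(1-s_1x_i)(1-s_2x_i)}{1-x_i^2}\prod_{i<j}\frac{1-tx_ix_j}{1-x_ix_j}\Big)\Big|_{x_i\to x_i^{\varepsilon_i}}.$$
The following standard relations hold:
$$T_{(\dots,m,m+1,\dots)}=t\,T_{(\dots,m+1,m,\dots)},\tag{17}$$
$$T_{(\dots,-1,1,\dots)}=t\,T_{(\dots,1,-1,\dots)}-(1-t)\,T_{(\dots,0,0,\dots)},\tag{18}$$
$$R_{(\dots,-1)}=(s_1+s_2)\,R_{(\dots,0)}-s_1s_2\,R_{(\dots,1)}.\tag{19}$$
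For the first two, replace $x^{-\kappa}$ by $(x_i-tx_{i+1})h$, with $h$ symmetric in $x_i,x_{i+1}$. The summand of $T$ becomes antisymmetric in these two variables, so the sum vanishes. For (19), replace $x_n^{-\kappa_n}$ by $(x_n-s_1)(x_n-s_2)/x_n$. The summand of $R$ then changes sign under $x_n\mapsto1/x_n$.

**Lemma 10.** *For any $\kappa\in\mathbb Z^{n-c}$,*
$$R_{(\kappa,(-1)^c)}=\sum_{j+l=c}h(j,l)\,R_{(\kappa,1^j,0^l)},\qquad h(j,l)=(-s_1s_2)^jt^{\binom j2+jl}{j+l\brack j}g_l .$$
*Here exponents in subscripts denote repeated entries.*

*Proof.* Move one entry $-1$ to the right using (17) and (18), apply (19), and sort using (17). This gives
$$\begin{aligned}R_{(\kappa,-1,1^j,0^l)}={}&t^{j+l}(s_1+s_2)R_{(\kappa,1^j,0^{l+1})}-t^{j+2l}s_1s_2R_{(\kappa,1^{j+1},0^l)}\\&-t^{j-1}(1-t^j)R_{(\kappa,1^{j-1},0^{l+2})}.\end{aligned}$$
The last coefficient arises as $-(1-t)\sum_{i=0}^{j-1}t^it^{2(j-1-i)}$.

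By induction on $c$, it suffices to check for $j+l\ge1$ that
$$h(j,l)=t^{j+l-1}(s_1+s_2)h(j,l-1)-t^{j+2l-1}s_1s_2\,h(j-1,l)-t^j(1-t^{j+1})h(j+1,l-2),$$
where $h$ is zero if an argument is negative. After division by $(-s_1s_2)^jt^{\binom j2+jl}$, the right side is
$${j+l-1\brack j}\Big(t^{l-1}(s_1+s_2)g_{l-1}+t^{l-2}(1-t^{l-1})s_1s_2\,g_{l-2}\Big)+t^l{j+l-1\brack j-1}g_l.$$
For $l\ge1$ the expression in large parentheses equals $g_l$. This holds because
$$\Gamma(b):=\sum_{l\ge0}\frac{g_lb^l}{(t)_l}=(-s_1b)_\infty(-s_2b)_\infty$$
satisfies $\Gamma(b)=(1+s_1b)(1+s_2b)\Gamma(tb)$. For $l=0$ the first binomial vanishes. In both cases the $t$-Pascal rule gives ${j+l\brack j}g_l$, as required. ∎

### A dual Cauchy identity

We use Macdonald's orthogonality relations [M2, §10] (see also [V]) in the following form. The $P_\lambda$ are a basis of the invariant Laurent polynomials in $X$, with $P_0=1$. There is a linear functional $\varphi$ such that $\varphi(P_\lambda P_\nu)=\delta_{\lambda\nu}/(v_\lambda(s_1s_2)_{m_0})$. Consequently the coefficient of $P_\lambda$ in $F$ is $\varphi(FR_\lambda)$.

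**Proposition 11.** $\displaystyle\mathbf E=\sum_{\lambda\subseteq(k^n)}W_{\hat\lambda}(z_1,\dots,z_k)\,P_\lambda(X)$. *In particular, each $W_\mu$ is invariant.*

*Proof.* Put $Y^{(k)}_\lambda=\varphi(E(z_1)\cdots E(z_k)R_\lambda)$, so that $Y^{(0)}_\lambda=\delta_{\lambda,0}$. We show by induction on $k$ that $Y_\lambda^{(k)}$ is $W_{\hat\lambda}$ if $\lambda_1\le k$ and is zero otherwise.

Since $E$ is invariant in $X$, we have $E(z_k)R_\lambda=\mathcal S[E(z_k)T_\lambda]$. Write
$$E(z_k)=x_1\cdots x_n\prod_i(1+z_k^{-1}x_i^{-1})\prod_i(1+z_kx_i^{-1}).$$
Multiplying $T_\lambda$ by $\prod_i(1+zx_i^{-1})$ raises an arbitrary subset of the parts by $1$. Sort each block of equal parts using (17). Raising $r$ parts in a block of size $m$ then has total weight ${m\brack r}z^r$.

We do this twice, with $z=z_k$ and $z=z_k^{-1}$. The factor $x_1\cdots x_n$ then lowers all parts by $1$. Finally we apply $\mathcal S$ and remove the entries $-1$ by Lemma 10. A part exceeding $k$ after the two raisings leaves a part at least $k$ at the end. By induction such terms contribute zero. In particular $Y^{(k)}_\lambda=0$ if $\lambda_1>k$.

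Now let $\lambda_1\le k$ and $\mu=\hat\lambda$. Then $\mu_i$ counts the parts of $\lambda$ that are at most $k-i$, so $m_{k-i}=\mu_i-\mu_{i+1}$. Raising $r$ parts equal to $k-i$ lowers $\mu_i$ by $r$ and leaves the other entries of $\mu$ unchanged. Hence the two raisings take $\mu$ to $\nu$ and then to $\omega$, with weight
$${\mu\brack\nu}{\nu\brack\omega}z_k^{|\mu|-2|\nu|+|\omega|}.$$

After lowering there are $\omega_k$ entries $-1$. If $k=1$, only the term $j=0$ of Lemma 10 contributes, with weight $g_{\omega_1}$.

If $k\ge2$, these entries are preceded by $\omega_{k-1}-\omega_k$ zeros. Apply Lemma 10, and move the $j$ new ones past these zeros using (17). The resulting weight is
$$t^{j(\omega_{k-1}-\omega_k)}h(j,\omega_k-j)=(-s_1s_2)^jt^{j\omega_{k-1}-\binom{j+1}2}{\omega_k\brack j}g_{\omega_k-j}.$$
The resulting partition lies in $((k-1)^n)$. Its image under $\lambda\mapsto\hat\lambda$ for that rectangle is $(\omega_1,\dots,\omega_{k-2},\omega_{k-1}-j)$. This is the recursion (5). ∎

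### Proof of (16)

Let $M_\mu$ be the Macdonald polynomial in $k$ variables with $(q,t)$ replaced by $(t,0)$. Let $P^{\rm A}_\nu$ be the ordinary Hall–Littlewood polynomial, and put $\beta_\mu=\prod_{i=1}^k(t)_{\mu_i-\mu_{i+1}}$. The Cauchy identity, dual Cauchy identity and branching rule [M1, VI (4.13), (5.4), (7.13′)] read
$$\prod_{r,j=1}^k\frac1{(b_rz_j)_\infty}=\sum_\mu\frac{M_\mu(b)M_\mu(z)}{\beta_\mu},\qquad\prod_{r=1}^k\prod_{i=1}^n(1+b_rx_i)=\sum_{\mu\subseteq(n^k)}M_\mu(b)P^{\rm A}_{\mu'}(X),$$
$$M_\mu(z_1,\dots,z_k)=\sum_{\nu:\ \nu_k=0}{\mu\brack\nu}z_k^{|\mu|-|\nu|}M_\nu(z_1,\dots,z_{k-1}).$$

Give $z^\alpha$ the degree $\sum_i|\alpha_i|$. For an invariant polynomial of degree at most $p$, its *leading part* is the sum of its terms of degree $p$ with no negative exponent. If the leading part vanishes, the degree is less than $p$.

By induction from (5), $W_\mu$ has degree at most $|\mu|$. Only terms with $\omega=\nu$ and $\nu_k=0$ contribute to its leading part. By the branching rule, that leading part is $M_\mu$. So the $W_\mu$ with $|\mu|\le p$ form a basis of the invariant polynomials of degree at most $p$.

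We now use the extra parameters in Theorem 1. Take
$$a=(s_1,s_2,-b_1,\dots,-b_k).$$
Here $\tau=0$, because $k+2<2k+2$. Applying Proposition 9 to $a$ and to $s$ gives $\mathcal L_a[F]=\mathcal L_s[F\,\Pi]$, where
$$\Pi=\frac{\prod_{r<r'}(b_rb_{r'})_\infty\prod_r(-s_1b_r)_\infty(-s_2b_r)_\infty}{\prod_{r,j}(b_rz_j)_\infty(b_r/z_j)_\infty}=:\sum_\mu V_\mu(z)M_\mu(b).$$
Each $V_\mu$ is invariant of degree at most $|\mu|$. By the Cauchy identity its leading part is $M_\mu/\beta_\mu$.

For $\mu=\hat\lambda$ we have $\mu'=(k-\lambda_n,\dots,k-\lambda_1)$. Reversing the order of the variables in the definition of $P^{\rm A}_{\mu'}$ gives
$$(x_1\cdots x_n)^{-k}P^{\rm A}_{\mu'}=T_\lambda/v_\lambda .$$
So Proposition 5 and the dual Cauchy identity give
$$\mathcal L_s[\Pi\,\mathbf E]=Q(a)=\mathcal S\Big[(x_1\cdots x_n)^{-k}\prod_{r,i}(1+b_rx_i)\Big]=\sum_{\lambda\subseteq(k^n)}M_{\hat\lambda}(b)\,(s_1s_2)_{m_0}P_\lambda .$$
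Insert Proposition 11 on the left and compare coefficients. The objects $\mathcal L_s$, $V_\mu$ and $W_\nu$ do not depend on $n$, and $n$ is arbitrary. Hence for all $\mu,\nu$,
$$\mathcal L_s[V_\mu W_\nu]=(s_1s_2)_{\mu_k}\,\delta_{\mu\nu}.\tag{20}$$

The leading part of $W_\mu-\beta_\mu V_\mu$ vanishes, so
$$W_\mu-\beta_\mu V_\mu=\sum_{|\nu|<|\mu|}\theta_\nu W_\nu$$
for some scalars $\theta_\nu$. Multiply by $V_\nu$, where $|\nu|<|\mu|$, and apply $\mathcal L_s$. By (20), $\mathcal L_s[V_\nu W_\mu]=0$. Also $\mathcal L_s[V_\mu V_\nu]=0$, because $V_\nu$ is a combination of $W_\omega$ with $|\omega|<|\mu|$. Thus every $\theta_\nu$ is zero, and $W_\mu=\beta_\mu V_\mu$.

For $\mu=\hat\lambda$ we have $\beta_\mu(s_1s_2)_{\mu_k}=N_\lambda$. So (20) becomes $\mathcal L_s[W_{\hat\lambda}W_\nu]=N_\lambda\delta_{\hat\lambda\nu}$. Together with Proposition 11, this proves (16). ∎

**Proof of Theorems 2 and 3.** By (11), $W_{\hat\lambda}=\sum_\alpha w_\lambda(\alpha)F_\alpha$. With (15) and (16), this gives the first equality in (6). For the second, multiply (10) by $W_{\hat\lambda}$, use (11), and apply $\ell_1\otimes\dots\otimes\ell_k$.

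Taking the coefficient of $P_\lambda$ in (10) and using Proposition 11 gives
$$W_{\hat\lambda}=\sum_{\nu\subseteq(k^n)}\mathsf K_{\nu\lambda}F_{(n-\nu_1',\dots,n-\nu_k')}.$$
With (15) and (16), this gives (7).

Both sides of (16) are polynomial in $s_1,s_2$, so we may put $s=a^d$ when $d_0+d_1\le2$. Proposition 8 then gives (8) and (9). ∎

## 6. Complements

### Four parameters

Let $0\le q,t<1$ and $a=(a_1,\dots,a_4)\in(-1,1)^4$. The Koornwinder polynomials $\mathcal K_\lambda(X;q,t)$ [Ko] are the monic, dominance-triangular invariant polynomials that are orthogonal on the unit torus for the weight
$$\prod_i\frac{(x_i^{\pm2};q)_\infty}{\prod_r(a_rx_i^{\pm1};q)_\infty}\prod_{i<j}\frac{(x_i^{\pm1}x_j^{\pm1};q)_\infty}{(tx_i^{\pm1}x_j^{\pm1};q)_\infty}.$$
Here $(x;q)_\infty=\prod_{i\ge0}(1-xq^i)$, and a product is taken over all signs. We normalise the weight to have total mass $1$. The polynomials are continuous in the parameters.

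We use two published facts.

* Mimachi's identity [Mi, Theorem 2.1], at $q=0$, is
$$\mathbf E=\sum_{\lambda\subseteq(k^n)}\mathcal K_\lambda(X;0,t)\,\widetilde W_{\hat\lambda}(z),\qquad\widetilde W_\mu(z):=(-1)^{|\mu|}\mathcal K_\mu(-z;t,0).$$
* Venkateswaran's formula [V] shows, for $\lambda$ with no zero part, that $\mathcal K_\lambda(X;0,t)$ is proportional to $R_\lambda$ with $(1-s_1x_i)(1-s_2x_i)$ replaced by $\prod_{r=1}^4(1-a_rx_i)$.

By (4), $Q(a)$ is monic. So the second fact gives $\mathcal K_{(k^n)}(X;0,t)=Q(a)$.

**Theorem 4.** *Let $0<t<1$. Replace $P_\lambda$ by $\mathcal K_\lambda(X;0,t)$, $W_\mu$ by $\widetilde W_\mu$, and $N_\lambda$ by the squared norm of $\mathcal K_{\hat\lambda}(\,\cdot\,;t,0)$. Then (6) and (7) hold with $a$ in place of $s$ and with $J_\alpha$ given by (3). Formulas (8) and (9) hold at $a=a^d$ for all nine values of $d$ (with $K\ge1$) and all $\lambda\subseteq(k^n)$.*

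*Proof.* Apply $\mathcal L_a$ to Mimachi's identity and use Proposition 5. As $n$ is arbitrary, $\mathcal L_a[\widetilde W_\mu]=\delta_{\mu,0}$ for all $\mu$. Hence $\mathcal L_a[F]$ is the integral of $F(-z)$ against the normalised weight with parameters $(t,0)$. Orthogonality and Mimachi's identity now give (16), and (6) and (7) follow as before.

When $a$ tends radially to $a^d$, the weights stay bounded and converge almost everywhere to positive weights. So (16) persists at $a^d$, and Proposition 8 applies. ∎

### One determinant is not enough

For $\lambda=(k^n)$, the right side of (8) is a constant times a single $k\times k$ determinant whose entries are linear in the $\dot e_m$. To see this, sum over $y_i$ inside row $i$. No formula of this form exists for general shapes, even for rectangles with $k=2$.

Let $n\ge2r$. The polynomials $\dot e_1,\dots,\dot e_n$ are algebraically independent. So by Theorem 2, $P_{(2^r)}$ is given by a unique quadratic form in $\dot e_0,\dots,\dot e_n$, where $\dot e_0=1$.

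The polynomial $P_{(2^r)}$ has degree $2r$, and its leading part is $P^{\rm A}_{(2^r)}$ (see [RW]). By [W, Theorem 1.1],
$$P^{\rm A}_{(2^r)}=\sum_{i=-r}^r(-1)^it^{\binom i2}e_{r-i}e_{r+i}.$$
Thus only products $\dot e_i\dot e_j$ with $i+j\le2r$ occur in the form, and all those with $i+j=2r$ do occur. Its rank is therefore $2r+1$ for generic $t$.

A $2\times2$ determinant of linear forms has rank at most $4$. So any expression of $P_{(2^r)}$ as a sum of such determinants has at least $(2r+1)/4$ terms.
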